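\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\case}[1]{\medskip\noindent{\bf Case #1} }
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\fm}{f_{\max}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}

\begin{document}

\title[The optimal exponent for maximal sum-free sets]{The optimal exponent for maximal sum-free sets in groups of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every abelian group $G\ne\bZ_2^k$ of even order $n$ has at most $6^{n/12+o(n)}$ maximal sum-free sets, and we give an asymptotic formula for the groups that attain this bound. This determines the optimal constant in theorems of Liu and Sharifzadeh and of Balogh, Garcia, Liu and Yang. We also decide which groups of odd order have exponentially fewer than $2^{\mu(G)/2}$ maximal sum-free sets, where $\mu(G)$ is the largest size of a sum-free set in $G$.
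\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of an abelian group is \emph{sum-free} if $x+y\notin A$ for all $x,y\in A$. It is \emph{maximal} if no element of the ground set can be added without losing this property. Cameron and Erd\H os~\cite{CE} asked how many maximal sum-free subsets $\{1,\dots,n\}$ has. Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST,BLST2} showed that the answer is $\Theta(2^{n/4})$. Here the exponent is half the size of a largest sum-free subset.

For a finite abelian group $G$, let $\mu(G)$ be the largest size of a sum-free subset, and let $\fm(G)$ be the number of maximal sum-free subsets. It was shown in~\cite{BLST2} that $\fm(G)\le 3^{(1/3+o(1))\mu(G)}$ for all $G$, and that $\bZ_2^k$ behaves like the integers: $\fm(\bZ_2^k)=2^{(1/2+o(1))\mu(\bZ_2^k)}$. Liu and Sharifzadeh~\cite{LS} discovered that this behaviour is not typical. They proved that
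\begin{equation}\label{eq-few}
\fm(G)\le 2^{(1/2-c)\mu(G)}
\end{equation}
holds with $c=10^{-4}$ for groups of large even order $n$ with $o(n)$ elements of order two, and hence for almost all groups of even order. Balogh, Garcia, Liu and Yang~\cite{BGLY} extended~\eqref{eq-few}, with $c=10^{-64}$, to all large groups $G\neq\bZ_2^k$ of even order. To our knowledge, asymptotic formulas for $\fm(G)$ were known only for $\bZ_2^k$ and $\bZ_3^k$, by work of Hassler and Treglown~\cite{HaT}.

We find the best possible constant in~\eqref{eq-few} for groups of even order, and we count the maximal sum-free sets in the extremal groups up to an exponentially small relative error. Decompose $G$ into cyclic groups of prime power order, let $r_j$ be the number of factors whose order is divisible by $j$, and put
\[
C(G):=(3^{r_3}-1)\Big(2^{r_4}-1+(2^{r_2}-2^{r_4})\,(2/3)^{2^{r_2-2}}\Big).
\]

\begin{theorem}\label{thm-even}
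Let $G\ne\bZ_2^k$ be an abelian group of even order $n$. Then
\[
\fm(G)=C(G)\cdot 6^{n/12}+O\big(6^{(1/12-10^{-5})n}\big),
\]
where the implied constant is absolute.
\end{theorem}

As $\mu(G)=n/2$ and $C(G)\le n$, this has the following consequence.

\begin{corollary}\label{cor-even}
Every abelian group $G\ne\bZ_2^k$ of even order $n$ satisfies
\[
\fm(G)\le 6^{(1/6+o(1))\mu(G)}.
\]
If $3\mid n$, and $G$ has an element of order four or only $o(n)$ elements of order two, then equality holds, and in fact $\fm(G)=(1+o(1))\,C(G)\,6^{n/12}$.
\end{corollary}

Thus~\eqref{eq-few} holds for all large groups $G\ne\bZ_2^k$ of even order whenever
\[
c<\tfrac12-\tfrac16\log_2 6=0.0691\ldots,
\]
and this threshold cannot be raised even for cyclic groups. Indeed, $\fm(\bZ_n)/6^{n/12}$ tends to $2$ along $n\equiv0\pmod{12}$, and to $\sqrt{8/3}$ along $n\equiv 6\pmod{12}$.

Liu and Sharifzadeh also proved a bound of the form~\eqref{eq-few} for $\bZ_5\oplus H$ with $|H|$ odd. They conjectured that every type~I group other than $\bZ_2^k$ has exponentially fewer than $2^{\mu(G)/2}$ maximal sum-free sets (the three types are recalled in Section~\ref{sec-prelim}). Counterexamples were given in~\cite{BGLY}. Our second theorem covers all groups of odd order.

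\begin{theorem}\label{thm-odd}
Let $G$ be an abelian group of odd order $n$.
\begin{enumerate}
\item[(i)] Suppose that $3\mid n$ and $5\nmid n$. Then $\fm(G)=3^{n/9+o(n)}$ if $9\mid n$, and $\fm(G)=2^{n/6+o(n)}$ otherwise.
\item[(ii)] If $G$ is $\bZ_7^k$ or $\bZ_{13}^k$, then $\fm(G)\ge 2^{\mu(G)/2-1}$.
\item[(iii)] In all other cases $\fm(G)\le 2^{0.4995\mu(G)}$, provided that $n$ is large.
\end{enumerate}
\end{theorem}

Our contribution here is the upper bounds; the lower bounds use constructions of the kind found in~\cite{BLST2,HaT,LS}. Part~(i) gives $\fm(G)=2^{(1/2+o(1))\mu(G)}$ for type~II groups with $9\nmid n$, which answers the closing question of~\cite{LS}.

As in the earlier papers, we reduce the problem to counting maximal independent sets in link graphs. The gain comes from treating the vertices $x$ and $-x$ together, since they share many neighbours.

Section~\ref{sec-prelim} collects the results we quote. Theorems~\ref{thm-even} and~\ref{thm-odd} are proved in Sections~\ref{sec-even} and~\ref{sec-odd}, and Section~\ref{sec-rmk} describes what remains open.

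\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
Throughout, $G$ is an abelian group of order $n$, and asymptotic notation is uniform over such groups. We write $\log$ for $\log_2$. Graphs may have loops, and a vertex with a loop lies in no independent set. The neighbourhood of $v$ is $N(v)$, and $N[v]:=N(v)\cup\{v\}$. The number of maximal independent sets of a graph $\Ga$ is $\mis(\Ga)$, and its number of vertices is $v(\Ga)$.

\subsection{Number theoretic tools}
If $n$ has a prime factor congruent to $2$ modulo $3$, and $p$ is the least one, then $G$ has \emph{type I}$(p)$. Otherwise $G$ has \emph{type II} if $3\mid n$, and \emph{type III} if $3\nmid n$.

\begin{theorem}[\cite{DY,GR}]\label{thm-mu}
The ratio $3\mu(G)/n$ equals $1+1/p$ for type I$(p)$, equals $1$ for type II, and equals $1-1/e$ for type III groups of exponent $e$.
\end{theorem}

We need the following case of Kneser's theorem~\cite{Kn}.

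\begin{theorem}\label{thm-kneser}
Let $\emptyset\ne B\subseteq G$, and let $K$ be the stabiliser of $B-B$ under translation. Then $|B-B|\ge 2|B+K|-|K|$.
\end{theorem}

The container theorem of Green and Ruzsa~\cite[Proposition 2.1]{GR} and the removal lemma of Green~\cite{Gr} combine to give the next statement; see~\cite[Section 3.1]{LS}.

\begin{lemma}\label{lem-container}
There are $2^{o(n)}$ subsets of $G$, each the union of a sum-free set and a set of size $o(n)$, such that every sum-free subset of $G$ lies in one of them.
\end{lemma}

\subsection{Maximal independent sets in graphs}
We use the following elementary facts without comment. Deleting vertices does not increase $\mis(\Ga)$. Deleting a vertex with a loop, or one of two vertices with the same neighbourhood, leaves it unchanged. If $I$ is a maximal independent set and $I\cap D=J$, then $I\setminus J$ is a maximal independent set of $\Ga-(D\cup N(J))$. In particular, at most $\mis(\Ga-D)$ maximal independent sets have a given intersection with $D$.

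Moon and Moser~\cite{MM} proved that
\begin{equation}\label{eq-MM}
\mis(\Ga)\le 3^{v(\Ga)/3}.
\end{equation}
We also need three refinements.

\begin{lemma}\label{lem-mis}
Let $\Ga$ be a graph without loops on $N$ vertices.
\begin{enumerate}
\item[(i)] {\rm(\cite{HuT})} If $\Ga$ is triangle-free, then $\mis(\Ga)\le 2^{N/2}$.
\item[(ii)] {\rm(\cite{BGLY})} If $\Ga$ has a perfect matching, then $\mis(\Ga)\le 2^{N/2}$.
\item[(iii)] {\rm(\cite[Lemma 3.5]{LS})} If $\Ga$ has $N+k$ edges and maximum degree $\Delta\geq 1$, then $\mis(\Ga)\le 3^{\Delta/13+N/3-k/(13\Delta)}$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm-even}}\label{sec-even}

\subsection{From sum-free sets to independent sets}
Let $S\subseteq G$ be sum-free and let $B\subseteq G$. The \emph{link graph} $L_S[B]$ of~\cite{BLST} has vertex set $B$. Distinct vertices $x,y$ are adjacent if one of $x+y$, $x-y$, $y-x$ lies in $S$. There is a loop at $x$ if $2x\in S$ or $x\in(S+S)\cup(S-S)$.

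Suppose that $B$ is sum-free and disjoint from $S$. For $I\subseteq B$, the set $S\cup I$ is sum-free exactly when $I$ is independent in $L_S[B]$. So if $S\cup I$ is a maximal sum-free set, then $I$ is a maximal independent set. Also, no sum-free set contains $S$ together with two different maximal independent sets, whence
\begin{equation}\label{eq-lower}
\fm(G)\ge\mis(L_S[B]).
\end{equation}

The following lemma holds for groups of any order.

\begin{lemma}\label{lem-reduce}
There is a family $\cP$ of $2^{o(n)}$ pairs $(B,S)$ of disjoint sum-free sets, with $|S|=o(n)$, that has the following properties.
\begin{enumerate}
\item[(i)] Every maximal sum-free set equals $S\cup I$ for some $(B,S)\in\cP$ and some maximal independent set $I$ of $L_S[B]$.
\item[(ii)] Each $B$ is a union of cosets of a subgroup $K$ such that
\begin{equation}\label{eq-kneser}
3|B|\le 2|B|+|B\cup(-B)|\le n+|K|.
\end{equation}
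\end{enumerate}
\end{lemma}

\begin{proof}
Take a set $B_0\cup C$ from Lemma~\ref{lem-container}, with $B_0$ sum-free and $|C|=o(n)$. We may assume that $B_0\ne\emptyset$. Let $K$ be the stabiliser of $B_0-B_0$ and put $B:=B_0+K$. The set $B-B=B_0-B_0$ is symmetric, is a union of cosets of $K$, and misses $B_0$. Hence it misses $B\cup(-B)$. Thus $B$ is sum-free, and~\eqref{eq-kneser} follows from Theorem~\ref{thm-kneser}. Put $(B,S)$ in $\cP$ for every sum-free $S\subseteq C\setminus B$.
\end{proof}

For the rest of this section, $n$ is even and $G\ne\bZ_2^k$. Set
\[
\la:=1.8168<6^{1/3}=1.81712\ldots.
\]
Given a subgroup $H$ of index two, write $B:=G\setminus H$ and $T:=\{x\in B:2x=0\}$. Either $T=\emptyset$ or $|T|=2^{r_2-1}=|B|/|2G|$. For a sum-free set $S\subseteq H$, the neighbourhoods in $L_S[B]$, loops included, are
\begin{equation}\label{eq-nbhd}
N(x)=\{x+s,\ x-s,\ s-x: s\in S\}.
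\end{equation}

\begin{proposition}\label{prop-main}
Let $S\subseteq H$ be sum-free. If $S$ consists of one element of order three, then $\mis(L_S[B])=6^{n/12}(2/3)^{|T|/2}$. Otherwise $\mis(L_S[B])\le\la^{|B|/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-even}, assuming Proposition~\ref{prop-main}]
Let $\Sigma$ be the sum of $\mis(L_{\{s\}}[G\setminus H])$ over all subgroups $H$ of index two and all elements $s$ of order three. There are $3^{r_3}-1$ such elements, and they lie in every $H$. There are $2^{r_2}-1$ such subgroups. Those with $T=\emptyset$ correspond to the subgroups of index two in $G/\{x:2x=0\}\cong 2G$, so they number $2^{r_4}-1$. Hence $\Sigma=C(G)6^{n/12}$.

Let $(B,S)\in\cP$. If $|B|\le 2n/5$, then $\mis(L_S[B])\le 3^{2n/15}\le\la^{n/4}$ by~\eqref{eq-MM}. If $|B|>2n/5$, then~\eqref{eq-kneser} shows that $K$ has index at most four, and then that $B$ is a single coset. So $K$ has index two and $B=G\setminus K$. Proposition~\ref{prop-main} now gives $\fm(G)\le\Sigma+2^{o(n)}\la^{n/4}$.

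For the lower bound we follow the scheme of~\cite{HaT}. Each triple $(H,s,I)$ counted by $\Sigma$ yields a sum-free set $I\cup\{s\}$. If this set is not maximal, then it can be extended by some $t\in H\setminus\{s\}$, and $I$ is a maximal independent set of $L_{\{s,t\}}[G\setminus H]$. This happens for at most $n^3\la^{n/4}$ triples.

Suppose that a maximal sum-free set $A$ arises from two different triples $(H,s,I)$ and $(H',s',I')$. Then $H\ne H'$, and $A\setminus\{s,s'\}$ is a maximal independent set of $L_{\{s,s'\}}[G\setminus(H\cup H')]$. This graph has $n/4$ vertices, so at most $n^43^{n/12}$ triples are affected. Altogether $|\fm(G)-\Sigma|\le 2^{o(n)}\la^{n/4}$, and $\la^{1/4}<6^{1/12-10^{-5}}$.
\end{proof}

\subsection{Symmetrising independent sets}
Call $U\subseteq B\setminus T$ \emph{$S$-admissible} if $U=-U$ and there are no $x\in B$ and $s,t\in S$, possibly equal, with $x-s,\,x,\,x+t\in U$. Such a set is also admissible for every subset of $S$. This monotonicity will let us work with only two elements of $S$.

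\begin{lemma}\label{lem-sym}
Let $I$ be a maximal independent set of $L_S[B]$. Then $U(I):=(I\cup(-I))\setminus T$ is $S$-admissible, and it determines $I\setminus T$.
\end{lemma}

\begin{proof}
Put $W:=I\cup(-I)$ and $U:=W\setminus T$. If $x\in I$ and $s\in S$, then $x-s\notin W$ by~\eqref{eq-nbhd}. Likewise, if $-x\in I$ and $t\in S$, then $x+t\notin W$. So $U$ is admissible and $I\subseteq W\setminus(W+S)$. The latter set is independent because $W=-W$, so it equals $I$. Finally, if $x\in W\cap T$, then $-x\in I$, so $x+S$ misses $W$. Hence $I\setminus T=U\setminus(U+S)$.
\end{proof}

\subsection{A bound for admissible sets}

\begin{lemma}\label{lem-adm}
Let $s,t\in H$ be distinct, where $s$ has order $\ell\ge4$. Suppose that either
\begin{enumerate}
\item[(a)] $t\ne-2s$ and $s\ne-2t$, or
\item[(b)] $t=-2s$ and $\ell\ge7$.
\end{enumerate}
Then there are at most $\la^{|B|/2}$ sets that are $\{s,t\}$-admissible.
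\end{lemma}

In this subsection, admissible means $\{s,t\}$-admissible. A \emph{block} is a set $[x]:=\{x,-x\}$ with $x\in B\setminus T$, and we regard admissible sets as sets of blocks. Let $Y$ be the graph on the blocks with an edge $e_x:=\{[x],[x+s]\}$ whenever these are two distinct blocks. Since $2s\ne0$, we have $e_x=e_{x'}$ exactly when $x'\in\{x,-x-s\}$.

Let $C\subseteq B$ be a coset of $\langle s\rangle$, viewed as an $\ell$-cycle. If $C=-C$, then negation acts on it as a reflection with $i:=|C\cap T|$ fixed points. So $Y$ has three kinds of components, and we assign a \emph{budget} to each.
\begin{enumerate}
\item[(Y1)] If $C\ne-C$, then $C\cup(-C)$ gives an $\ell$-cycle. Its budget is $\la^\ell$.
\item[(Y2)] If $C=-C$ and $i\in\{1,2\}$, then $C$ gives a path on $j=(\ell-i)/2$ vertices. Its budget is $\la^{j+i/2}$.
\item[(Y3)] If $C=-C$ and $i=0$, then $C$ gives a path on $j=\ell/2$ vertices. Its budget is $\la^j$.
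\end{enumerate}
The product of the budgets is $\la^{|B|/2}$. In (Y3), each end of the path is a block $[x]$ with $x+s=-x$. Thus no admissible set contains an end edge of this path, as it would then contain $x-s$, $x$ and $x+s$.

Call a set of blocks \emph{sparse} if it contains no three consecutive vertices of $Y$. Admissible sets are sparse. Counting all sparse sets costs about $1.839$ per block on long cycles, which is slightly too much. We use $t$ to recover the difference.

\begin{proof}[Proof of Lemma~\ref{lem-adm}(a)]
For each $x$ such that $e_x$ is defined, draw an \emph{arrow} from $e_x$ to the \emph{target} $x+s+t$. An admissible set that contains an edge avoids its targets. Each element of $B$ is the target of at most one arrow. The edge $e_x$ has two arrows, with targets $x+s+t$ and $-x+t$. These are neither equal nor opposite, because $2x\ne-s$ and $s\ne-2t$.

Call an edge \emph{dead} if no admissible set contains it. Call an arrow \emph{good} if its edge is not dead, and its target lies in a block that is on no dead edge. We claim that
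\begin{equation}\label{eq-far}
\text{the target block of a good arrow from $e$ is neither in $e$ nor adjacent to $e$.}
\end{equation}
Let $e=e_x$ and $y=x+s+t$. If $[y]\in e$, then $e$ is dead. So suppose that $[y]\notin e$ is one of $[x-s]$ and $[x+2s]$. As $t\notin\{-2s,s\}$, we have $y=-(x-s)$ or $y=-(x+2s)$. In the first case $e_{x-s}$ has the target $-x$, and in the second $e_{x+s}$ has the target $-(x+s)$. Either way, $[y]$ lies on a dead edge. This proves~\eqref{eq-far}.

Let $\rho:=0.87$. Give dead edges weight $0$, and give any other edge weight $\rho^{g/2}$, where $g$ is its number of good arrows. The weight of a sparse set is the product of the weights of the edges it contains. Deleting a block from a set never decreases its weight. Let $Z$ be the total weight of all sparse sets.

\begin{claim}\label{cl-random}
There are at most $Z$ admissible sets.
\end{claim}

\begin{proof}
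We expose the edges in a random order, an idea borrowed from Radhakrishnan's proof of Br\'egman's theorem~\cite{Ra}. Order $E(Y)$ uniformly at random, and maintain a family $\cW$, which initially consists of all sparse sets. On reaching an edge $e$, split $\cW$ into the sets that contain $e$ and the rest, and keep one part with probability proportional to its weight. If the first part is kept, then for each good arrow from $e$ in turn, discard the sets that contain its target. Give up if the remaining weight is ever zero. At the end, output a member of $\cW$ with probability proportional to its weight.

It suffices to show that each admissible set $U$ is output with probability at least $1/Z$. Let the edges inside $U$ have $m$ good arrows in total, so that $U$ has weight $\rho^{m/2}$. For a given order, exactly one run leads to $U$. Let $q_1,\dots,q_m$ be the proportions of weight that survive the $m$ discarding steps of this run, indexed by the arrows. The probability of the run telescopes to $\rho^{m/2}/(Zq_1\cdots q_m)$. By Jensen's inequality, it is enough to prove that
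\begin{equation}\label{eq-gain}
\mathbb E\,\ln(1/q)\ge\tfrac12\ln(1/\rho)
\end{equation}
for the proportion $q$ associated with each of these arrows.

Fix such an arrow, from $e\subseteq U$ into the block $v\notin U$. Its \emph{rivals} are the at most two edges that avoid $v$ and contain a neighbour of $v$, together with the edge of the other arrow into $v$, if there is one. By~\eqref{eq-far}, and since the two targets of $e$ do not share a block, $e$ is neither a rival nor incident with $v$. Consider the event that $e$ precedes all the rivals and, if $v$ has degree two, also precedes at least one edge $uv$. It has probability at least $\frac15+\frac15-\frac16=\frac7{30}$.

Assume this event, and consider $\cW$ just before our arrow is processed. It is defined by requiring some edges inside $U$, and by forbidding some edges and blocks. The block $v$ is not forbidden, and no required edge meets $N[v]$. So neighbours of $v$ may be deleted from a member of $\cW$. Let $M>0$ be the weight of the members that miss $N[v]$. Adding $v$ to them gives members of total weight $M$. If $v$ has degree at most one, then the members avoiding $v$ weigh at most $2M$, and so $1/q\ge3/2$.

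Now let $v$ have degree two, with $uv$ not yet processed. Let $M'$ be the weight of the members $W$ with $W\cap N[v]=\{u\}$. Then $M'\le M$, and the members avoiding $v$ weigh at most $2(M+M')$. Suppose that such a $W$ contains the other neighbour $u'$ of $u$. By sparseness, the only edge of $W$ at $u'$ is $uu'$. This edge is not required, so $u'$ may be deleted. Hence those $W$ in which $u$ is isolated weigh at least $M'/2$. We may add $v$ to them, which multiplies their weight by at least $\rho$, since $uv$ is not dead. Therefore
\[
\frac1q\ge1+\frac{M+\rho M'/2}{2(M+M')}\ge1+\frac{2+\rho}{8}=1.35875.
\]
As $q\le1$ always, \eqref{eq-gain} follows from $\frac7{30}\ln1.35875>0.07>\frac12\ln(1/\rho)$.
\end{proof}

\begin{claim}\label{cl-Z}
We have $Z\le\la^{|B|/2}$.
\end{claim}

\begin{proof}
First give every edge weight $\rho$. Let $p_j$ and $c_j$ be the resulting total weights for a path and a cycle on $j$ vertices. The transfer matrix that records the current run of chosen vertices has characteristic polynomial $X^3-X^2-X-\rho$, so both sequences satisfy the corresponding recurrence. We have $\la^2+\la+\rho<\la^3$ and
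\[
(p_0,p_1,p_2)=(1,\,2,\,3+\rho),\qquad (c_4,c_5,c_6)=(7+4\rho,\,11+10\rho,\,18+18\rho+3\rho^2).
\]
By induction, $p_j\le1.18\la^j$ for $j\ge0$, and $c_j\le\la^j$ for $j\ge4$.

Next, lower the weights of the dead edges to $0$, one at a time. Such an edge $e$ and its neighbours form a set $Q$ of at most four vertices, whose sparse subsets weigh at most $p_4=8+5\rho$ in total. Any sparse set that misses $Q$ stays sparse when $e$ is added. So the sets containing $e$ carry a proportion at least $\rho/(8+5\rho)>0.07$ of the weight. Each step thus multiplies the total by at most $0.93$.

Finally, for each arrow that is not good and whose edge is not dead, multiply the weight of that edge by $\rho^{-1/2}$. This restores the weights that define $Z$. All edge weights stay at most $1$, so the sets containing a given edge carry at most a quarter of the weight. Each step therefore multiplies the total by at most
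\[
1+(\rho^{-1/2}-1)/4<\eta:=1.0181.
\]
There is at most one such step for each element of $T$, and there are at most four for each dead edge. Charge these factors to the components associated with those elements and edges.

Since $0.93\eta^4<1$, every dead edge pays for its own charge. So a component of kind (Y1) contributes at most $c_\ell\le\la^\ell$, and one of kind (Y2) at most $\eta^ip_j\le\la^{j+i/2}$. For kind (Y3), lower the weights of the dead end edges first and compute directly. The contribution is at most $3\eta^4<\la^2$ if $j=2$, and at most $5\eta^8<\la^3$ if $j=3$. If $j\ge4$, then the indicator word of a set of positive weight starts with $0$ or $10$, and ends with $0$ or $01$. The contribution is then at most
\[
\eta^8(p_{j-2}+2p_{j-3}+p_{j-4})\le1.18\,\eta^8(\la^{-1}+\la^{-2})^2\la^j<\la^j.
\]
Every component is within its budget.
\end{proof}

Part~(a) follows from Claims~\ref{cl-random} and~\ref{cl-Z}.
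\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-adm}(b)]
Along each component of $Y$, the indicator word of an admissible set avoids $111$ and $10101$. A word of length at least six that avoids both begins with a member of
\[
\mathcal C:=\{0,\ 100,\ 1100,\ 10100,\ 10110,\ 110100,\ 110110\}.
\]
We have $\sum_{c\in\mathcal C}\la^{-|c|}<1$ and $\sum_{c\in\mathcal C}|c|\la^{-|c|}<2.26$.

The numbers $a_j$ of such words of length $j=0,\dots,5$ are $1,2,4,7,13,23$. By induction, $a_j\le1.22\la^j$ for all $j$. This settles (Y2). In (Y3) we have $j\ge4$, and the count is at most $a_{j-2}+2a_{j-3}+a_{j-4}<\la^j$.

For (Y1), let $b_j$ be the number of concatenations of members of $\mathcal C$ of total length $j$. The values for $j=0,\dots,7$ are $1,1,1,2,4,8,15,25$, so $b_j\le0.42\la^j$ for $j\ge2$. In a concatenation, every occurrence of $00$ ends at the end of a member of $\mathcal C$. Hence a cyclic word that avoids our two patterns and contains $00$ is a cyclic concatenation: parse it starting just after that $00$. One that does not contain $00$ must repeat $110$, and there are at most three of these. Considering the member of $\mathcal C$ that covers a fixed position, we bound the count by
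\[
3+\sum_{c\in\mathcal C}|c|\,b_{\ell-|c|}.
\]
This is $60<\la^7$ for $\ell=7$, and at most $3+0.95\la^\ell<\la^\ell$ for $\ell\ge8$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}\label{sec-cases}
Let $\Ga:=L_S[B]$. We may assume that $S\ne\emptyset$.

\case{1: some $s\in S$ has order two.}
An admissible set cannot contain both $x$ and $x+s$. Translation by $s$ is an involution on the blocks $\{x,-x\}\subseteq B\setminus T$, and a block that it fixes cannot be used. So there are at most $3^{(|B|-|T|)/4}$ admissible sets. The graph $\Ga[T]$ is triangle-free, because $(x+y)+(y+z)=x+z$ for $x,y,z\in T$. Given $U(I)$, Lemmas~\ref{lem-sym} and~\ref{lem-mis}(i) leave at most $2^{|T|/2}$ choices for $I$. If $|T|\le|B|/4$, we obtain
\[
\mis(\Ga)\le(3^{3/8}2^{1/4})^{|B|/2}\le\la^{|B|/2}.
\]
Otherwise $|2G|\in\{2,3\}$ and $|T|=|B|/|2G|$.

Suppose that $|2G|=2$, or that all elements of $S$ have order two. For $x\in B\setminus T$ and $t\in S$ we then have $2t\in\{0,2x\}$, so $x-t\in\{x+t,t-x\}$. By~\eqref{eq-nbhd}, $N(x)=N(-x)$. Deleting one vertex from each block leaves at most $3|B|/4$ vertices, so $\mis(\Ga)\le3^{|B|/4}\le\la^{|B|/2}$.

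Suppose instead that $|2G|=3$ and that $2t\ne0$ for some $t\in S$. Then $y\mapsto\{y+t,y-t\}$ is a bijection from $T$ to the $|B|/3$ blocks, and $y$ is adjacent to both elements of its block. If $U(I)$ consists of $j$ blocks, there are thus at most $2^{(|T|-j)/2}$ choices for $I$. Summing over $U(I)$ gives
\[
\mis(\Ga)\le2^{|B|/6}(1+\sqrt2)^{|B|/6}\le\la^{|B|/2}.
\]

\case{2: $S=\{s\}$, where $s$ has order $\ell\ge3$.}
Let $C\subseteq B$ be a coset of $\langle s\rangle$. If $C\ne-C$, then $C\cup(-C)$ is a component of $\Ga$. It is the prism $C_\ell\,\square\,K_2$, with rungs $\{x,s-x\}$. If $C=-C$, then $C$ is a component on which $x\mapsto s-x$ is a reflection. The fixed points have loops, and deleting them leaves a ladder with $j$ rungs, where $\ell/2-1\le j\le\ell/2$.

Let $\ell=3$; this graph already appears in~\cite{LS}. There are $|T|$ ladders, each a single edge, and $(|B|-3|T|)/6$ prisms, each with six maximal independent sets. This gives the stated formula.

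Let $\ell\ge4$, and put $\varphi:=(1+\sqrt5)/2$. An independent set of a prism or ladder is maximal exactly when it misses no end rung, misses no two consecutive rungs, and has its successive vertices on alternate sides. A ladder therefore has at most $2\varphi^{j-1}\le\la^{\ell/2}$ maximal independent sets. In a prism the number of occupied rungs must be even. So the count is $P(1)+(-1)^\ell P(-1)$, where $P$ is the independence polynomial of $C_\ell$. Since $P(x)$ is the sum of the $\ell$th powers of the roots of $X^2-X-x$, this count is within $3$ of $\varphi^\ell$, and so it is at most $\la^\ell$.

\case{3: $|S|\ge2$, and no element of $S$ has order two.}
Now $T$ is independent, so $U(I)$ determines $I$. It suffices to find $s,t\in S$ with at most $\la^{|B|/2}$ admissible sets.

Suppose first that all elements of $S$ have order three, and take distinct $s,t\in S$. As $S$ is sum-free, $\langle s,t\rangle\cong\bZ_3^2$. Let $C\subseteq B$ be a coset of this subgroup, and call the three cosets of $\langle s\rangle$ in $C$ its lines. There are $4^3$ subsets of $C$ with at most one point on each line. If an admissible set contains $x,x+s\in C$, then it avoids the three distinct points $x+2s$, $x-t$ and $x+s+t$. So it meets $C\cup(-C)$ in one of at most $4^3+9\cdot2^4=208<\la^9$ ways. If $C=-C$, then $C$ consists of one element $y\in T$ and four blocks. The line $y+t+\langle s\rangle$ meets three of these blocks, which cannot all be used. This leaves at most $14<\la^{9/2}$ possibilities. Multiplying over the cosets gives the bound.

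Now suppose that some $s\in S$ has order at least four, and take $t\in S\setminus\{s\}$. Lemma~\ref{lem-adm}(a) applies unless $\{s,t\}=\{a,-2a\}$ for some $a$. In that case the order of $a$ is not $2$ or $4$, by the assumption of Case~3. It is not $3$, since $s\ne t$, and it is not $5$, since $S$ is sum-free. If it is at least $7$, then Lemma~\ref{lem-adm}(b) applies.

So let $a$ have order six. If $S$ has a third element $b$, then Lemma~\ref{lem-adm}(a) applies to $(a,b)$ unless $a=-2b$. In the latter case $b$ has order $12$, and part~(b) applies to $(b,a)$. Finally, if $S=\{a,4a\}$, then $S+3a=S$. Hence $N(x)=N(x+3a)$ for all $x$, and~\eqref{eq-MM} gives $\mis(\Ga)\le3^{|B|/6}$. This completes the proof. \qed

\section{Groups of odd order}\label{sec-odd}

In this section $n$ is odd.

\subsection{A weighted bound for link graphs}
For $V\subseteq G\setminus\{0\}$, put
\[
w(V):=|V|+\tfrac12|V\cup(-V)|.
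\]
This weight is chosen to match~\eqref{eq-kneser}, which says that $w(B)\le(n+|K|)/2$.

\begin{lemma}\label{lem-weight}
If $S$ is sum-free and $V\subseteq G\setminus\{0\}$, then $\mis(L_S[V])\le(16/13)^{w(V)}$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, in the style of the measure and conquer method~\cite{FGK}. Put $z:=13/16$ and $\theta:=z^2$. We may assume that there are no loops, so $x$ is never adjacent to $-x$. For $y\ne\pm x$, the vertices $x$ and $y$ are adjacent exactly when $S$ contains one of the elements $\pm x\pm y$ other than $-x-y$. This has two consequences.
\begin{enumerate}
\item[(A1)] If $\pm x,\pm y\in V$, then there are $0$, $3$ or $4$ edges between $\{x,-x\}$ and $\{y,-y\}$.
\item[(A2)] If $x,\pm y\in V$, and $x$ is adjacent to $y$ but not to $-y$, then $y-x\in S$.
\end{enumerate}

Call $x\in W$ \emph{single} in $W$ if $-x\notin W$. Deleting a single vertex lowers $w(W)$ by two, and deleting any other vertex lowers it by one. The \emph{share} of a family \emph{relative to $W$} is its size multiplied by $z^{w(W)}$. By induction, for $W\subsetneq V$ the maximal independent sets of $L_S[W]$ have share at most $1$ relative to $W$.

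\begin{claim}\label{cl-meet}
Let $W\subsetneq V$, and let $X$ be a set of $k$ single vertices of $W$. The maximal independent sets of $L_S[W]$ that meet $X$ have share at most $f_k$ relative to $W$, where $f_0=0$, $f_1=\theta$, $f_2=2\theta^2$, and $f_k=1$ for $k\ge3$.
\end{claim}

\begin{proof}
Only the case $X=\{u,u'\}$ needs an argument. If deleting $N[u]$ lowers the weight by at least four, then the sets containing $u$ have share at most $\theta^2$, and so do those containing $u'$ but not $u$. If $u$ is isolated, the total share is at most $\theta<2\theta^2$. The same holds with $u$ and $u'$ exchanged. So we may assume that $N(u)=\{h\}$ and $N(u')=\{h'\}$, where $h$ and $h'$ are not single.

The sets containing $u$ have share at most $z^3$. A set containing $u'$ but not $u$ contains $h$ and avoids $h'$. Such sets exist only if $h\ne h'$, and then they have share at most $z^6$. Finally, $z^3+z^6<2\theta^2$.
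\end{proof}

Since $\theta^k+f_k\le2\theta$ for all $k$, splitting according to whether $v$ is chosen gives the following.
\begin{enumerate}
\item[(A3)] If $v$ and all its neighbours in $W\subsetneq V$ are single in $W$, then the maximal independent sets of $L_S[W]$ have share at most $2\theta$ relative to $W\setminus\{v\}$.
\end{enumerate}

If every vertex of $V$ is single, we are done by~\eqref{eq-MM}. Otherwise consider a pair $\{v,-v\}\subseteq V$, and define
\[
V':=V\setminus\{v,-v\},\qquad Q:=N(v)\cap N(-v),\qquad\kappa:=w(V')-w(V'\setminus Q).
\]
Let $X:=N(v)\setminus Q$ and $X':=N(-v)\setminus Q$ have sizes $i$ and $j$, where we may assume that $i\ge j$. By (A1), every vertex of $X\cup X'$ is single in $V'\setminus Q$. A maximal independent set that contains $v$ but not $-v$ must meet $X'$, and symmetrically for $X$. By Claim~\ref{cl-meet}, the sets that meet $\{v,-v\}$ have share at most $z^\kappa g$ relative to $V'$, where
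\[
g:=\theta^{i+j}+\theta^if_j+\theta^jf_i\le
\begin{cases}
2\theta&\text{if }(i,j)=(1,0),\\
3\theta^2&\text{if }j=0\text{ and }i\ne1,\text{ or }i=j=1,\\
4\theta^3&\text{if }i>j=1,\\
5\theta^4&\text{if }j=2,\\
3\theta^3&\text{if }j\ge3.
\end{cases}
\]
These five bounds are listed in decreasing order. Let $\sigma\le1$ be the share, relative to $V'$, of the sets that avoid $\{v,-v\}$. It suffices to show that $\sigma+z^\kappa g\le z^{-3}=1.8643\ldots$.

\case{1: some pair has $\kappa\ge2$.}
We have $\sigma+z^\kappa g\le1+3\theta^3<1.8632$, unless $\kappa=2$ and $(i,j)=(1,0)$. If $\kappa=2$, then $Q$ consists either of one single vertex, or of two vertices from different pairs. In the second case (A1) gives $i+j\ge2$. So in the exceptional case $N(-v)=Q$ is one single vertex. Then $\sigma\le\theta$, and the total is at most $\theta+2\theta^2<z^{-3}$.

\case{2: some pair has $\kappa=0$.}
A set that avoids $\{v,-v\}$ meets both $X$ and $X'$. So $\sigma\le f_j$, and $\sigma\le\theta^2$ if $i=j=1$. Hence
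\[
\sigma+g\le\max\{2\theta,\ 4\theta^2,\ \theta+4\theta^3,\ 2\theta^2+5\theta^4,\ 1+3\theta^3\}<z^{-3}.
\]

\case{3: every pair has $\kappa=1$.}
By (A1), there is an induced path $abcd$, with $c=-a$ and $d=-b$, all of whose outside neighbours are single. Let $N_a,N_b,N_c,N_d$ be the sets of outside neighbours of its vertices, with sizes $\alpha,\beta,\gamma,\delta$. As $\kappa=1$ for both pairs, $N_a\cap N_c=N_b\cap N_d=\emptyset$. Moreover $N_a\cap N_b=\emptyset$: for $u\in N_a\cap N_b$, (A2) would put $a-u$, $b-a$ and their sum $b-u$ in $S$. Symmetrically, $N_c\cap N_d=\emptyset$.

We now measure shares relative to $V\setminus\{a,b,c,d\}$, and we need a total of at most $z^{-6}=3.47\ldots$. Split the maximal independent sets into four classes: those containing $b$, those containing $c$, those containing $a$ but not $c$, and those avoiding $a,b,c$. Sets in the last class meet both $N_a$ and $N_b$. Apply (A3) to $a$ for the second class, and to $d$ for the others. The four shares are at most
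\[
2\theta\cdot\theta^\beta,\qquad2\theta\cdot\theta^\gamma,\qquad2\theta\cdot\theta^\alpha,\qquad2\theta\cdot\epsilon_\alpha\epsilon_\beta,
\]
where $\epsilon_0=0$, $\epsilon_1=\theta$, and $\epsilon_k=1$ for $k\ge2$.

Suppose that $\beta=\gamma=0$. Then a set that avoids $b$ and $c$ contains $a$ and $d$. The total is at most $3$ if $\alpha=\delta=0$, and at most $2\theta+2\theta+\theta<3.31$ otherwise.

By symmetry we may now assume that $\gamma\ge1$. If $\alpha=0$, then the last class is empty. Also, sets in the second class contain $a$, so that class has share at most $\theta$. The total is again at most $5\theta$. If $\alpha\ge1$, then
\[
\theta^\alpha+\theta^\beta+\epsilon_\alpha\epsilon_\beta\le\max\{1+\theta,\ 2\theta+\theta^2,\ 1+2\theta^2\}=1+2\theta^2,
\]
and the total is at most $2\theta(1+\theta+2\theta^2)<3.35$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-odd}}
Put $\xi:=(\log3)/9=0.1761\ldots$ if $9\mid n$, and $\xi:=1/6$ otherwise.

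We first prove the upper bounds. By Lemma~\ref{lem-reduce}, it suffices to bound $\mis(\Ga)$ for $\Ga=L_S[B]$ with $(B,S)\in\cP$ and $B\neq\emptyset$. Let $m\ge3$ be the index of the corresponding subgroup $K$. Lemma~\ref{lem-weight} and~\eqref{eq-kneser} give
\begin{equation}\label{eq-index}
\log\mis(\Ga)\le0.1498\,(1+1/m)\,n.
\end{equation}
We need better bounds for two values of $m$. If $m=7$, then $|B|\le2n/7$, so $\log\mis(\Ga)\le0.151n$ by~\eqref{eq-MM}.

If $m=3$, then $B$ is a coset of $K$, and we claim that $\log\mis(\Ga)\le\xi n+o(n)$. For $9\mid n$ this is~\eqref{eq-MM}, so assume that $3\nmid|K|$. Suppose that some $s\in S$ lies in $-B$. Then $x\mapsto s-x$ matches all of $B$ except the vertex $s/2$, which has a loop. Delete this vertex and erase all other loops, which does not decrease $\mis(\Ga)$. Lemma~\ref{lem-mis}(ii) now proves the claim. Otherwise $S\subseteq K$, and $\Ga$ is loopless and regular of even degree $d=|S\cup(-S)|=o(n)$. If $d\le2$, then $\Ga$ is triangle-free and Lemma~\ref{lem-mis}(i) applies. If $d\ge4$, then Lemma~\ref{lem-mis}(iii) gives
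\[
\mis(\Ga)\le3^{d/13+(1/3-1/52)|B|}\le2^{|B|/2+o(n)}.
\]
This proves the claim.

For $m\ge9$, the right side of~\eqref{eq-index} is less than $n/6$. Together with the cases $m=3$ and $m=7$, this proves the upper bounds in~(i). If $5\mid n$, then all our bounds are at most $0.18n=0.45\mu(G)$ for large $n$, which proves~(iii) for such groups.

It remains to treat groups with $\gcd(n,30)=1$ whose exponent is not $7$ or $13$. We use Theorem~\ref{thm-mu}, which in particular gives $\mu(G)\ge6n/19$.
\begin{itemize}
\item If $m=7$ or $m\ge19$, then $\log\mis(\Ga)\le0.1498\cdot\frac{20}{19}n<0.4994\mu(G)$.
\item If $m\in\{11,17\}$, then $\mu(G)\ge(1+1/m)n/3$, so $\log\mis(\Ga)\le0.45\mu(G)$.
\item If $m=13$, then the exponent is at least $91$. So $\mu(G)\ge30n/91$, and $\log\mis(\Ga)\le0.49\mu(G)$.
\end{itemize}
This proves~(iii).

For the lower bounds we apply~\eqref{eq-lower} with $S=\{s\}$. In~(i), let $B$ be a nontrivial coset of a subgroup $K$ of index three. If $9\mid n$, take $s\in K$ of order three, so that the link graph consists of $n/9$ disjoint triangles. Otherwise take $s\in-B$. The link graph is then a matching covering $B\setminus\{s/2\}$, with loops only at $s/2$ and $2s$. It has at least $2^{(|B|-3)/2}$ maximal independent sets.

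In~(ii), let $\pi$ be a coordinate projection. For $\bZ_7^k$, take $B=\pi^{-1}(\{2,3\})$ and $\pi(s)=5$. For $\bZ_{13}^k$, take $B=\pi^{-1}(\{4,5,6,7\})$ and $\pi(s)=2$. In both cases $B$ is sum-free of size $\mu(G)$, and the link graph is a perfect matching with one loop, at $2s$. \qed

\section{Concluding remarks}\label{sec-rmk}

Theorem~\ref{thm-even} gives the best uniform exponent for groups of even order, but it does not determine the growth rate of every such group. We close with three remarks.

\begin{itemize}
\item For even $n$ with $3\nmid n$ we have $C(G)=0$, and we obtain only an upper bound. The same is true for $\bZ_2^k\oplus K$ with $K$ of small odd order, where the error term dominates. If the exponent of $G$ tends to infinity, then~\eqref{eq-lower} and Case~2 in Section~\ref{sec-cases} give $\fm(G)\ge\varphi^{n/4-o(n)}$, where $\varphi$ is the golden ratio. We expect this to be sharp when $3\nmid n$, but we have not proved it.

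\begin{conjecture}
If $n$ is even, $3\nmid n$, and the exponent of $G$ tends to infinity, then $\fm(G)=\varphi^{n/4+o(n)}$.
\end{conjecture}

\item The constant in Theorem~\ref{thm-odd}(iii) comes from $\bZ_{19}^k$ and is unlikely to be optimal. It is instructive to see why the construction for $\bZ_{13}^k$ does not carry over to this group. With $B=\pi^{-1}(\{6,\dots,11\})$ and $\pi(s)=3$, the edges $\{x,x+s\}$ still form a perfect matching, but $11+11\equiv3\pmod{19}$ creates linearly many further edges.

\medskip

\item For a prime $p$, Lemmas~\ref{lem-reduce} and~\ref{lem-weight} give $\fm(\bZ_p)\le(16/13)^{p/2+o(p)}$, which is less than $1.11^p$ for large $p$. The general bound from~\cite{BLST2} gives about $1.13^p$. We do not determine the true growth rate.
\end{itemize}

\end{document}
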